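\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CTm}{\mathrm{CT}^-}
\newcommand{\CTO}{\mathrm{CT}_0}
\newcommand{\CSm}{\mathrm{CS}^-}
\newcommand{\Taut}{\mathrm{Taut}}
\newcommand{\CTt}{\CTm + \Taut}
\newcommand{\CSt}{\CSm + \Taut}
\newcommand{\ACAO}{\mathrm{ACA}_0}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\tr}[1]{\left\lceil #1 \right\rceil}
\newcommand{\at}{\mathbin{@}}
\newcommand{\vdp}{\vdash_{\mathrm{p}}}
\newcommand{\mem}{\mathrel{\varepsilon}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{df}[thm]{Definition}
\newproof{pf}{Proof}

\begin{document}

\title{Propositionally Sound Theories of Truth and Satisfaction:\\ A Solution to Cie\'sli\'nski's Problem}
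\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory $\CTm$ extends Peano Arithmetic with a truth predicate that obeys Tarski's compositional clauses but may not occur in induction. It is conservative over Peano Arithmetic. Cie\'sli\'nski asked in 2010 whether it remains so after we add the axiom that every propositional tautology is true. We prove that it does not. The resulting theory is exactly $\CTO$, compositional truth with bounded induction, and it proves the consistency of Peano Arithmetic. This was previously known only under a further axiom, quantifier-free correctness.

We also prove that the same question has the opposite answer for a compositional satisfaction predicate, whose quantifier clause changes an assignment instead of substituting a numeral. The two cases differ by one principle, the substitution lemma for numerals.

The proof of the first result resembles a technique of Adams and Luo, in which a stronger system is interpreted in the open expressions of a weaker one. Here the facts needed about those expressions are established by propositional logic from two true hypotheses.
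\end{abstract}

\maketitle

\section{Introduction}

A central task in the study of axiomatic truth is to decide which principles about truth have new arithmetical consequences. The usual starting point is the theory $\CTm$. It adds to Peano Arithmetic ($\PA$) a predicate $T$ and axioms saying that $T$ is correct on closed equations and commutes with the connectives and quantifiers. Kotlarski, Krajewski and Lachlan \cite{kkl} showed that such a theory is conservative over $\PA$. If induction is extended to bounded formulas containing $T$, we obtain the theory $\CTO$, which is not conservative \cite{wl}.

Many natural principles have been placed on one side or the other of this line. One of the simplest has resisted classification:
\begin{quote}
($\Taut$) \quad Every sentence that is a propositional tautology is true.
\end{quote}
Cie\'sli\'nski \cite{cies} asked whether $\CTt$ is conservative over $\PA$. The strongest result known to us is due to Wcis\l{}o \cite{wcislo}. He obtained $\CTO$ from $\CTt$ together with the assumption that $T$ is correct on all quantifier-free sentences, and left the original question open.

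In this paper we answer the question. \emph{The theories $\CTt$ and $\CTO$ have the same theorems, and they prove the consistency of $\PA$} (Corollaries \ref{cor:main} and \ref{cor:con}).

The question can also be asked of a satisfaction predicate, which relates formulas to assignments. Let $\CSm$ be the compositional theory of such a predicate, and let $\Taut$ now say that every tautology is satisfied by every assignment. We prove that \emph{$\CSt$ is conservative over $\PA$} (Corollary \ref{cor:cons}). It becomes non-conservative once we add that substituting a numeral for a variable has the same effect as assigning that number to the variable.

Our method has a parallel in work of Adams and Luo \cite{al} on logic-enriched type theories. To compare a stronger system with a weaker one, they build the objects of the stronger out of the open expressions of the weaker. A set becomes a pair $\langle x, \theta \rangle$, membership becomes substitution into $\theta$, and the judgements of the stronger system become claims about derivability in the weaker.

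We carry out such an interpretation inside $\CTt$. The axiom $\Taut$ lets us pass from propositional derivability to truth, provided that the number of hypotheses is standard. Our main step is to show that any sequence of sentences, however long, is enumerated by the substitution instances of one open formula, and that propositional logic can verify this from \emph{two} true hypotheses. Once this is done, every bounded statement about $T$ can be replaced by a single arithmetical sentence, and bounded induction follows.

For the conservativity result we use the elementary chains of Enayat and Visser \cite{ev}. To these we add a probabilistic invariant, which keeps the satisfaction predicate propositionally consistent while its values on quantified formulas are being fixed.

\subsection{Outline}

Section \ref{sec:background} reviews earlier work, and Section \ref{sec:theories} defines the theories. In Section \ref{sec:truth} we prove that $\CTt$ is equivalent to $\CTO$ and proves $\Con(\PA)$. In Section \ref{sec:sat} we prove that $\CSt$ is conservative over $\PA$; one lemma is deferred to the appendix. Section \ref{sec:other} treats other formulations of the axioms.

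\paragraph{Notation}
The letters $\phi$, $\psi$, $\theta$ range over coded arithmetical formulas, which in a nonstandard model may be nonstandard. The letters $A$, $B$ range over actual formulas of our theories. We identify expressions with their codes, and write $\equiv$ for syntactic identity. The result of substituting $t$ for the free occurrences of $x$ in $\phi$ is $[t/x]\phi$. The function $v[x:=a]$ sends $x$ to $a$ and otherwise agrees with $v$.

\section{Background}
\label{sec:background}

\subsection{Truth Without Induction}

The axioms of $\CTm$ can be applied any standard number of times, but there is no induction with which to apply them a nonstandard number of times. In a model of $\CTm$, a conjunction of nonstandard length may therefore be false although each conjunct is true. The proofs of conservativity \cite{kkl,ev,leigh} all exploit freedom of this kind. The books \cite{halbach,ciesbook} give general accounts.

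\subsection{Principles Equivalent to Bounded Induction}

The theory $\CTO$ was studied by Kotlarski \cite{kotlarski} and shown to be non-conservative by Wcis\l{}o and \L{}e\l{}yk \cite{wl}. \L{}e\l{}yk \cite{lelyk} showed that it proves the \emph{global reflection principle}, that all theorems of $\PA$ are true.

Several apparently weaker principles give the same theory over $\CTm$. Cie\'sli\'nski \cite{cies} showed this for the closure of truth under propositional proofs from true premises. Enayat and Pakhomov \cite{ep} showed it for \emph{disjunctive correctness}: a finite disjunction is true iff one of its disjuncts is true. Cie\'sli\'nski, \L{}e\l{}yk and Wcis\l{}o \cite{clw} showed that the implication from left to right already suffices, whereas the converse is conservative.

\subsection{Tautologies and Propositional Closure Compared}

Closure under propositional proofs allows nonstandardly many true premises to be used at once. The axiom $\Taut$ allows only a standard number. It yields the conservative half of disjunctive correctness, but gives no evident way to combine many separate truths into one.

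Wcis\l{}o \cite{wcislo} bridges this gap by assuming quantifier-free correctness, a principle that is conservative on its own. His proof uses a formula that selects one sentence from a list by cases on the value of a variable, and the extra assumption ensures that the cases behave correctly. We shall also construct a selecting formula. The new point is that ours needs no extra assumption.

\section{Theories of Truth and Satisfaction}
\label{sec:theories}

\subsection{Syntax and Propositional Derivability}

The language $L$ of $\PA$ has the symbols $0$, $S$, $+$, $\times$, $=$, and the logical operations $\neg$, $\vee$, $\exists$. The other logical operations are abbreviations, and $s \leq t$ abbreviates $\exists z (z + s = t)$. We fix a usual coding of syntax, in which a proper subformula has a smaller code than the whole formula. The \emph{numeral} $\num{n}$ is the term $S^n 0$. Thus $\PA$ proves
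\begin{equation}
\label{eq:shift}
[\num{a}/x](S^i x) \equiv \num{a+i} \enspace .
\end{equation}

The following definition is made in $\PA$.

\begin{df}[Propositional Derivability]
A formula is \emph{prime} iff it is atomic or begins with $\exists$. Every formula is built in a unique way from prime formulas by $\neg$ and $\vee$. The formulas that occur in this construction are its \emph{components}.

A \emph{row} is a coded function $w$ from a finite set of prime formulas to $\{0,1\}$. The truth tables give a value $w(\phi)$ to each formula whose prime components lie in the domain of $w$. We write $\phi_1, \ldots, \phi_n \vdp \psi$ iff every row that is defined on all these formulas and gives each $\phi_i$ the value 1 also gives $\psi$ the value 1. A \emph{tautology} is a formula $\psi$ such that $\vdp \psi$.
\end{df}

Since $\PA$ proves the soundness and completeness of the usual propositional calculi, $\vdp$ may equally be read as derivability in any of them.

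\subsection{$\CTm$ and $\CTO$}

\begin{df}
The theory $\CTm$ has the language $L \cup \{T\}$. Its axioms are those of $\PA$, with induction for $L$-formulas only, and the following. Here $s$ and $t$ range over closed terms, and $T$ is applied to sentences in (T2)--(T4).
\begin{itemize}
\item[(T0)] Only sentences satisfy $T$.
\item[(T1)] $T(s = t) \leftrightarrow \val(s) = \val(t)$.
\item[(T2)] $T(\neg \phi) \leftrightarrow \neg T(\phi)$.
\item[(T3)] $T(\phi \vee \psi) \leftrightarrow T(\phi) \vee T(\psi)$.
\item[(T4)] $T(\exists y \phi) \leftrightarrow \exists a \, T([\num{a}/y]\phi)$.
\end{itemize}
The theory $\CTt$ adds the axiom that $T(\phi)$ holds for every sentence $\phi$ that is a tautology. The theory $\CTO$ adds to $\CTm$ induction for the \emph{bounded} formulas, those built from atoms $s = t$ and $T(t)$ by $\neg$, $\vee$ and $\exists y \leq t$.
\end{df}

Axiom (T0) is a convenience. If it is omitted, we can restore it by restricting $T$ to sentences, so it has no effect on arithmetical consequences. Some authors also assume a regularity axiom, which we do not need; see Section \ref{sec:regularity}.

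\subsection{$\CSm$}

An \emph{assignment} is a function from variables to numbers that is 0 at all but finitely many variables. Assignments are coded in $\PA$, and $\val(t,\alpha)$ is the value of the term $t$ under the assignment $\alpha$.

\begin{df}
The theory $\CSm$ adds to $\PA$ a binary predicate $\Sat$, with no new induction, and the following axioms for all terms, formulas and assignments.
\begin{itemize}
\item[(S0)] If $\alpha$ and $\beta$ agree on the free variables of $\phi$, then $\Sat(\phi,\alpha) \leftrightarrow \Sat(\phi,\beta)$.
\item[(S1)] $\Sat(s = t, \alpha) \leftrightarrow \val(s,\alpha) = \val(t,\alpha)$.
\item[(S2)] $\Sat(\neg \phi, \alpha) \leftrightarrow \neg \Sat(\phi,\alpha)$.
\item[(S3)] $\Sat(\phi \vee \psi, \alpha) \leftrightarrow \Sat(\phi,\alpha) \vee \Sat(\psi,\alpha)$.
\item[(S4)] $\Sat(\exists y \phi, \alpha) \leftrightarrow \exists a \, \Sat(\phi, \alpha[y:=a])$.
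\end{itemize}
The theory $\CSt$ adds the axiom that $\Sat(\phi,\alpha)$ holds for every tautology $\phi$ and every assignment $\alpha$.
\end{df}

\subsection{Embedding $\CTt$ in $\CTO$}

One half of our main equivalence is well known.

\begin{thm}
\label{thm:embed}
$\CTO \vdash \Taut$.
\end{thm}

\begin{pf}
Let the sentence $\phi$ be a tautology. By bounded induction, the set of all $\psi \leq \phi$ such that $T(\psi)$ has a code $u$. Let $w$ be the row that gives a prime component of $\phi$ the value 1 iff it belongs to $u$. By (T2), (T3) and arithmetical induction, each component $\psi$ of $\phi$ belongs to $u$ iff $w(\psi) = 1$. As $w(\phi) = 1$, we have $T(\phi)$. \qed
\end{pf}

The rest of our argument uses $\Taut$ only in the following form.

\begin{lm}
\label{lm:two}
$\CTt$ proves: if $\phi_1$, $\phi_2$, $\psi$ are sentences such that $\phi_1, \phi_2 \vdp \psi$, and $T(\phi_1)$ and $T(\phi_2)$, then $T(\psi)$.
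\end{lm}

\begin{pf}
The sentence $\neg \phi_1 \vee (\neg \phi_2 \vee \psi)$ is a tautology. Apply $\Taut$, (T3) and (T2). \qed
\end{pf}

\section{Equivalence of $\CTt$ and $\CTO$}
\label{sec:truth}

We now interpret statements about $T$, and afterwards second order arithmetic, in the expressions of $L$. Fix a variable $x$. By an \emph{object} we mean a formula with no free variable other than $x$. It plays the part of the pair $\langle x, \theta \rangle$ in \cite{al}, and we keep the notation used there for application:
\[ \theta \at a \; \equiv \; [\num{a}/x]\theta \enspace . \]

\subsection{Digression --- The Idea Behind the Construction}

Given sentences $\phi_0, \ldots, \phi_c$, we want an object $\theta$ such that $\theta \at a$ is true exactly when $\phi_a$ is true. The obvious candidate is $\bigvee_{k \leq c} (x = \num{k} \wedge \phi_k)$. To derive $\phi_a$ from its instance at $a$, however, we need the hypotheses $\num{a} \neq \num{k}$ for all $k \neq a$. Each is true, but there are too many of them.

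We therefore replace the test $x = \num{k}$. Consider the sentences
\[ \num{0} = \num{c}, \quad \num{1} = \num{c}, \quad \num{2} = \num{c}, \quad \ldots \]
as a list of propositional variables. Our test says that a long stretch of this list starting at position $x$ has the same truth values as the stretch starting at position $k$. By (\ref{eq:shift}), substituting $\num{a}$ for $x$ turns the first stretch into literally the sentences of the list from position $a$ onwards.

If $k = a$, the test is then a tautology. If $k \neq a$, it says that the list is periodic with period $|a - k|$. Every such period divides $c!$, so each of these tests implies that positions $c$ and $c + c!$ have the same truth value. The same two facts thus refute all the unwanted cases.

\subsection{The Abstraction Lemma}

The next definition and lemma belong to $\PA$, and do not mention $T$. Long conjunctions and disjunctions are bracketed to the left.

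\begin{df}[Abstraction]
Let $\phi_0, \ldots, \phi_c$ be a coded sequence of formulas in which $x$ is not free. Put $N = c + c!$, and define
\begin{eqnarray*}
p_n & \equiv & (\num{n} = \num{c}) \\
C_k & \equiv & \bigwedge_{i \leq N} \bigl( (S^i x = \num{c}) \leftrightarrow p_{k+i} \bigr) \qquad (k \leq c) \\
\Lambda(\phi_0, \ldots, \phi_c) & \equiv & \bigvee_{k \leq c} (C_k \wedge \phi_k) \enspace .
\end{eqnarray*}
\end{df}

If the $\phi_k$ are sentences, then $\Lambda(\phi_0, \ldots, \phi_c)$ is an object.

\begin{lm}[Abstraction]
\label{lm:abs}
$\PA$ proves: for all sentences $\phi_0, \ldots, \phi_c$ and every $a \leq c$,
\[ p_c, \ \neg p_N \ \vdp \ (\Lambda(\phi_0, \ldots, \phi_c) \at a) \leftrightarrow \phi_a \enspace . \]
\end{lm}

\begin{pf}
By (\ref{eq:shift}), we have
\[ C_k \at a \; \equiv \; \bigwedge_{i \leq N} (p_{a+i} \leftrightarrow p_{k+i}) \enspace . \]
Let $w$ be a row, defined on the formulas in the statement, with $w(p_c) = 1$ and $w(p_N) = 0$. Clearly $w(C_a \at a) = 1$.

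Let $k \leq c$ with $k \neq a$, and suppose that $w(C_k \at a) = 1$. Put $m = \min(a,k)$ and $d = |a - k|$, so that $m \leq c$ and $1 \leq d \leq c$. Then $w(p_{m+i}) = w(p_{m+i+d})$ for all $i \leq N$. In particular,
\[ w(p_n) = w(p_{n+d}) \qquad (c \leq n \leq N) \enspace . \]
By induction on $j$, we have $w(p_{c + jd}) = 1$ for all $j \leq c!/d$. Taking $j = c!/d$ gives $w(p_N) = 1$, a contradiction.

So $w(C_k \at a) = 1$ iff $k = a$. The disjunction $\bigvee_{k \leq c} ((C_k \at a) \wedge \phi_k)$ therefore has the value $w(\phi_a)$. \qed
\end{pf}

\begin{cor}
\label{cor:abs}
$\CTt$ proves: for all sentences $\phi_0, \ldots, \phi_c$ and every $a \leq c$,
\[ T(\Lambda(\phi_0, \ldots, \phi_c) \at a) \leftrightarrow T(\phi_a) \enspace . \]
\end{cor}

\begin{pf}
As $N \neq c$, axioms (T1) and (T2) give $T(p_c)$ and $T(\neg p_N)$. Apply Lemmas \ref{lm:abs} and \ref{lm:two}, and then (T2) and (T3) to the biconditional. \qed
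\end{pf}

For sentences $\phi_0, \ldots, \phi_c$, define
\[ \Ex(\phi_0, \ldots, \phi_c) \; \equiv \; \exists x \, (x \leq \num{c} \wedge \Lambda(\phi_0, \ldots, \phi_c)) \enspace . \]
Let $\Ex$ of the empty sequence be $\neg (0 = 0)$.

\begin{cor}
\label{cor:ex}
$\CTt$ proves: for every coded sequence of sentences $\phi_0, \ldots, \phi_{n-1}$,
\[ T(\Ex(\phi_0, \ldots, \phi_{n-1})) \leftrightarrow \exists i < n \; T(\phi_i) \enspace . \]
\end{cor}

\begin{pf}
The case $n = 0$ is immediate. By (T1) and (T4), $T(\num{a} \leq \num{c})$ holds iff $a \leq c$. The case $n = c + 1$ now follows from (T2)--(T4) and Corollary \ref{cor:abs}. \qed
\end{pf}

The sentence $\Ex(\ldots)$ is thus a substitute for a long disjunction, and it satisfies disjunctive correctness. It is known that such an operation yields induction along sequences of sentences. The short argument below, which resembles Yablo's paradox, is adapted from \cite{clw}; see also \cite{ep}.

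\begin{lm}[Sequential Induction]
\label{lm:seq}
$\CTt$ proves: if $\phi_0, \ldots, \phi_c$ is a coded sequence of sentences such that $T(\phi_0)$, and $T(\phi_i)$ implies $T(\phi_{i+1})$ for every $i < c$, then $T(\phi_c)$.
\end{lm}

\begin{pf}
By primitive recursion, which is available in $\PA$, define the coded sequence
\[ \psi_j \; \equiv \; \phi_j \vee \Ex(\neg \psi_0, \ldots, \neg \psi_{j-1}) \qquad (j \leq c) \enspace . \]
By (T2), (T3) and Corollary \ref{cor:ex},
\begin{equation}
\label{eq:yablo}
T(\psi_j) \leftrightarrow \bigl( T(\phi_j) \vee \exists i < j \; \neg T(\psi_i) \bigr) \enspace .
\end{equation}
Suppose that $\neg T(\psi_j)$ for some $j \leq c$. Then $\neg T(\phi_j)$, so $j > 0$; and $T(\psi_i)$ for all $i < j$. Applying (\ref{eq:yablo}) to $j - 1$, we obtain $T(\phi_{j-1})$. Hence $T(\phi_j)$, a contradiction.

So $T(\psi_j)$ holds for every $j \leq c$. Applying (\ref{eq:yablo}) to $c$ gives $T(\phi_c)$. \qed
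\end{pf}

\subsection{Interpretation of Bounded Formulas}

\begin{df}
Let $A$ be a bounded formula of $L \cup \{T\}$, and let $v$ give numerical values to its free variables. Write $v(t)$ for the value of the term $t$. We define the $L$-sentence $\tr{A}^v$ by recursion on $A$:
\begin{eqnarray*}
\tr{s = t}^v & \equiv & \bigl( \num{v(s)} = \num{v(t)} \bigr) \\
\tr{T(t)}^v & \equiv & \begin{cases} v(t) & \text{if $v(t)$ is a sentence} \\ \neg (0 = 0) & \text{otherwise} \end{cases} \\
\tr{\neg A}^v & \equiv & \neg \tr{A}^v \\
\tr{A \vee B}^v & \equiv & \tr{A}^v \vee \tr{B}^v \\
\tr{\exists y \leq t \, A}^v & \equiv & \Ex \bigl( \tr{A}^{v[y:=0]}, \ldots, \tr{A}^{v[y:=v(t)]} \bigr) \enspace .
\end{eqnarray*}
\end{df}

For each fixed $A$, the map $v \mapsto \tr{A}^v$ is primitive recursive. Its definition does not involve $T$, and $\PA$ proves that it is total.

\begin{thm}[Soundness]
\label{thm:sound}
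For every bounded formula $A$, the theory $\CTt$ proves that, for all $v$, the formula $A$ holds at $v$ iff $T(\tr{A}^v)$.
\end{thm}

\begin{pf}
The proof is by induction on $A$ in the metatheory. For $s = t$ use (T1). For $T(t)$ use (T0)--(T2). For the connectives use (T2) and (T3), and for the bounded quantifier use Corollary \ref{cor:ex}. \qed
\end{pf}

\begin{cor}[Equivalence of $\CTt$ and $\CTO$]
\label{cor:main}
The theories $\CTt$ and $\CTO$ have the same theorems.
\end{cor}

\begin{pf}
By Theorem \ref{thm:embed}, it remains to derive bounded induction in $\CTt$. Let $A(y)$ be bounded, and let $v$ give the values of its parameters. Suppose $A(0)$ and $\forall y (A(y) \rightarrow A(Sy))$. Given $c$, the sentences $\tr{A}^{v[y:=i]}$ for $i \leq c$ form a coded sequence. By Theorem \ref{thm:sound}, this sequence satisfies the hypotheses of Lemma \ref{lm:seq}. So its last member is true, and $A(c)$ holds. \qed
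\end{pf}

\subsection{Interpretation of Second Order Arithmetic}

Non-conservativity now follows from the known results on $\CTO$. We also give a direct proof, so that our answer does not depend on how the axioms are formulated elsewhere. It follows the familiar route through partial truth definitions \cite{wl}, and uses the valuations by expressions of \cite[Section 6.2]{al}.

Let $\ACAO'$ be the system $\ACAO$ of arithmetical comprehension \cite{simpson} together with the following schema of finite iteration. For each arithmetical formula $A(y,Y)$, possibly with parameters,
\[ \forall n \, \forall X \, \exists Z \, \bigl( (Z)_0 = X \wedge \forall j < n \; (Z)_{j+1} = \{ y \mid A(y,(Z)_j) \} \bigr) \enspace . \]
Here $(Z)_j = \{ b \mid \langle j,b \rangle \in Z \}$, and $\langle j,b \rangle$ is the term $(j+b)^2 + j$.

We interpret the numbers as themselves, the sets as the objects, and membership as the relation
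\[ a \mem \theta \quad \Leftrightarrow \quad T(\theta \at a) \enspace . \]

\begin{thm}
\label{thm:aca}
$\CTt$ proves the interpretation of each axiom of $\ACAO'$.
\end{thm}

\begin{pf}
\emph{Comprehension.} Let $A(y)$ be an arithmetical formula, with variables chosen to be distinct from $x$. Let $v$ assign numbers to its number parameters and objects to its set parameters. Form the $L$-formula $A^v$ by replacing each number parameter $z$ with $\num{v(z)}$, and each atom $t \in X$ with
\[ \exists x \, (x = t \wedge v(X)) \enspace . \]
For a closed term $t$, axioms (T1)--(T4) show that this last sentence is true iff $\val(t) \mem v(X)$. By induction on $A$ in the metatheory, $T([\num{a}/y]A^v)$ holds iff the interpretation of $A(a)$ holds. Hence the object
\[ \{ y \mid A \}^v \; \equiv \; \exists y \, (y = x \wedge A^v) \]
has exactly the required members. Note that it is a primitive recursive function of $v$.

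\emph{Set induction.} Apply Lemma \ref{lm:seq} to $\theta \at 0, \ldots, \theta \at c$.

\emph{Iteration.} Given $n$ and an object $\theta_0$, primitive recursion gives a coded sequence of objects with
\[ \theta_{j+1} \; \equiv \; \{ y \mid A \}^{v[Y:=\theta_j]} \qquad (j < n) \enspace . \]
We must combine these into one object. Put $\theta_j' \equiv \exists x \, (x = u \wedge \theta_j)$, whose only free variable is $u$, and
\[ \zeta \; \equiv \; \exists y \, \exists u \, \bigl( x = \langle y,u \rangle \wedge y \leq \num{n} \wedge \exists x \, (x = y \wedge \Lambda(\theta'_0, \ldots, \theta'_n)) \bigr) \enspace . \]
Substitution of a numeral for $u$ commutes with $\Lambda$. So, for $j \leq n$, axioms (T1)--(T4) and Corollary \ref{cor:abs} give
\begin{eqnarray*}
\langle j,b \rangle \mem \zeta & \leftrightarrow & T\bigl(\Lambda([\num{b}/u]\theta'_0, \ldots, [\num{b}/u]\theta'_n) \at j\bigr) \\
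& \leftrightarrow & T([\num{b}/u]\theta'_j) \\
& \leftrightarrow & b \mem \theta_j \enspace .
\end{eqnarray*}
Thus $\zeta$ is a witness for $Z$. \qed
\end{pf}

\begin{cor}
\label{cor:con}
$\CTt \vdash \Con(\PA)$. Hence $\CTt$ is not conservative over $\PA$.
\end{cor}

\begin{pf}
The interpretation leaves $L$-sentences unchanged, so it suffices to recall why $\ACAO'$ proves $\Con(\PA)$. Given a derivation in $\PA$, let $n$ bound the depth of its formulas. Iterating Tarski's clauses $n+1$ times gives a set that is a satisfaction relation for the formulas of depth at most $n$. Arithmetical induction with this set as a parameter shows that every line of the derivation is satisfied by every assignment. So the last line is not $0 = S0$. The second claim follows by G\"odel's second incompleteness theorem. \qed
\end{pf}

\section{Conservativity of $\CSt$ over $\PA$}
\label{sec:sat}

The Abstraction Lemma depends on the fact that substitution can make two different prime formulas identical. An assignment never does this. We shall show that, without such coincidences, the axiom $\Taut$ is conservative.

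Throughout this section, $M$ is a model of $\PA$. Formulas and assignments are those of $M$, and \emph{finite} means finite in the metatheory unless we write \emph{$M$-finite}.

\subsection{Likely Valuations}

The \emph{instance} $\phi[\alpha]$ is the pair consisting of $\phi$ and the restriction of $\alpha$ to the free variables of $\phi$. It is \emph{prime} iff $\phi$ is prime. We regard $\phi[\alpha]$ as a Boolean function of the prime instances $q[\alpha]$, where $q$ ranges over the prime components of $\phi$.

\begin{df}
A \emph{condition} is a finite set $C$ of pairs $(\phi[\alpha], e)$ with $e \in \{0,1\}$. Suppose that the prime instances are given truth values by independent tosses of a fair coin. We write $\Pr(C)$ for the probability that $\phi[\alpha]$ receives the value $e$ for every pair in $C$. Only an $M$-finite set of prime instances is relevant, so $\Pr(C)$ is a rational number of $M$, computed in $M$.

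A rational number of $M$ is \emph{infinitesimal} iff its absolute value is less than $1/n$ for every standard $n > 0$. A condition is \emph{negligible} iff its probability is infinitesimal. A partial function $s$ from instances to $\{0,1\}$ is \emph{likely} iff no finite subset of its graph is negligible.
\end{df}

The function $s$ need not be definable in $M$. Probabilities, and hence likelihood, are unchanged on passing to an elementary extension of $M$.

\begin{lm}
\label{lm:likely}
Let $s$ be likely.
\begin{enumerate}
\item For any set $D$ of instances, $s$ has a likely extension whose domain is the union of $D$ and the domain of $s$.
\item Wherever it is defined, $s$ obeys the truth tables for $\neg$ and $\vee$, and gives the value 1 to the instances of tautologies.
\end{enumerate}
\end{lm}

\begin{pf}
For part 1, Zorn's Lemma reduces the claim to the case of one new instance $\iota$. If neither value for $\iota$ gives a likely function, there are conditions $C_0, C_1 \subseteq s$ such that each $C_e \cup \{(\iota,e)\}$ is negligible. Then
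\[ \Pr(C_0 \cup C_1) \leq \Pr(C_0 \cup \{(\iota,0)\}) + \Pr(C_1 \cup \{(\iota,1)\}) \]
is infinitesimal, a contradiction. For part 2, a violation would be a condition of probability 0 with at most three members. \qed
\end{pf}

We next show that an open condition has only finitely many essentially different instances.

\begin{df}[Scheme]
A \emph{scheme} $\sigma$ consists of a finite list $\vec{y} = y_1, \ldots, y_k$ of distinct variables and finitely many triples $(\phi_l, \alpha_l, e_l)$, for $l = 1, \ldots, n$. Given an $n \times k$ matrix $\mathbf{a}$ of elements of $M$, with rows $\vec{a}_l$, we put
\[ \gamma_l = \alpha_l[\vec{y} := \vec{a}_l], \qquad \sigma(\mathbf{a}) = \{ (\phi_l[\gamma_l], e_l) \mid 1 \leq l \leq n \} \enspace . \]
The \emph{pattern} of $\mathbf{a}$ is the set of triples $(l,l',i)$ such that $a_{li} = a_{l'i}$.
\end{df}

\begin{lm}
\label{lm:pattern}
Let $\mathbf{a}$ and $\mathbf{a}'$ have the same pattern. Then there is a bijection in $M$ from the prime instances relevant to $\sigma(\mathbf{a})$ to those relevant to $\sigma(\mathbf{a}')$, which preserves underlying formulas and carries the first event to the second. In particular, $\Pr(\sigma(\mathbf{a})) = \Pr(\sigma(\mathbf{a}'))$.
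\end{lm}

\begin{pf}
Let $\gamma_l$ and $\gamma'_l$ be the assignments given by $\mathbf{a}$ and $\mathbf{a}'$. For every variable $z$, we have $\gamma_l(z) = \gamma_{l'}(z)$ iff $\gamma'_l(z) = \gamma'_{l'}(z)$. So $q[\gamma_l] = q[\gamma_{l'}]$ iff $q[\gamma'_l] = q[\gamma'_{l'}]$, and $q[\gamma_l] \mapsto q[\gamma'_l]$ is the required bijection. \qed
\end{pf}

\subsection{Extending a Valuation}

Let $K$ be either empty or an elementary submodel of $M$. At each stage of the construction we shall evaluate the open expressions of $K$ at arguments taken from $M$.

\begin{df}
An instance is \emph{$K$-based} iff it has the form $\phi[\alpha[\vec{y} := \vec{a}]]$, where $\phi$, $\alpha$ and the finitely many variables $\vec{y}$ lie in $K$, and $\vec{a}$ lies in $M$. We write $D(K,M)$ for the set of $K$-based instances.

A function $s : D(K,M) \rightarrow \{0,1\}$ is \emph{good} iff it is likely and the following hold for all $K$-based instances of the forms shown:
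\begin{align}
s((t = t')[\alpha]) = 1 & \ \text{ iff } \ \val(t,\alpha) = \val(t',\alpha) \label{eq:atomic} \\
s((\exists y \psi)[\alpha]) = 1 & \ \text{ iff } \ s(\psi[\alpha[y:=a]]) = 1 \text{ for some } a \in M \enspace . \label{eq:exists}
\end{align}
\end{df}

The instances on the right of (\ref{eq:exists}) are $K$-based, because $\psi$ and $y$ lie in $K$ whenever $\exists y \psi$ does.

Clauses (\ref{eq:atomic}) and (\ref{eq:exists}) leave us no choice about the value of a prime instance. The next lemma shows that a likely function can accept whatever values they dictate.

\begin{lm}[Independence]
\label{lm:indep}
Let $q$ be a prime formula, and let $E$, $H$, $G$ be conditions such that:
\begin{itemize}
\item every instance in $E$ is $K$-based;
\item every instance in $H$ is an instance of a formula with smaller code than $q$;
\item $G$ gives one value to each of $r$ distinct instances of $q$, none of which is $K$-based.
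\end{itemize}
Then $\Pr(E \cup H \cup G) - 2^{-r} \Pr(E \cup H)$ is infinitesimal.
\end{lm}

The proof is in \ref{app:indep}.

\begin{lm}
\label{lm:finite}
Let $s$ be good on $D(K,M)$, and let $F$ be a finite set of formulas of $M$. Then $s$ has a likely extension $s_F$, defined also on all instances of members of $F$, such that (\ref{eq:atomic}) holds for all instances of atomic members of $F$, and (\ref{eq:exists}) holds for all $\alpha$ whenever $\exists y \psi$ and $\psi$ both belong to $F$.
\end{lm}

\begin{pf}
We treat the members $\phi$ of $F$ in increasing order of code. If $\phi$ is not prime, or if $\phi \equiv \exists y \psi$ with $\psi \notin F$, we extend the current function to the instances of $\phi$ by Lemma \ref{lm:likely}(1).

Otherwise, $\phi$ is atomic, or $\phi \equiv \exists y \psi$ and the instances of $\psi$ already have values. The $K$-based instances of $\phi$ satisfy the relevant clause, because $s$ is good. We give each of the other instances of $\phi$ the value that the clause requires.

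Every finite part of the resulting function has the form $E \cup H \cup G$ described in Lemma \ref{lm:indep}, with $q \equiv \phi$ and with $E \cup H$ contained in the previous function. Since $E \cup H$ is not negligible and $r$ is standard, $E \cup H \cup G$ is not negligible. \qed
\end{pf}

\begin{lm}[Extension]
\label{lm:ext}
Let $s$ be good on $D(K,M)$. There is an elementary extension $M'$ of $M$ and a good function $s'$ on $D(M,M')$ that extends $s$.
\end{lm}

\begin{pf}
Consider the theory, in $L \cup \{\Sat\}$ with constants for the elements of $M$, that consists of the elementary diagram of $M$ and the following sentences.
\begin{enumerate}
\item For each formula $\phi$ of $M$, axiom (S0) for $\phi$.
\item For each prime formula of $M$, axiom (S1) or (S4) for that formula.
\item For each $\phi$ and $\alpha$ in $M$ such that $\phi[\alpha]$ is $K$-based, the sentence $\Sat(\phi,\alpha)$ if $s(\phi[\alpha]) = 1$, and its negation otherwise.
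\item For each scheme $\sigma$ of $M$, and each matrix $\mathbf{b}$ in $M$ such that $\sigma(\mathbf{b})$ is negligible, the sentence: for every $\mathbf{a}$ with the same pattern as $\mathbf{b}$, the predicate $\Sat$ disagrees with at least one of the $n$ pairs in $\sigma(\mathbf{a})$.
\end{enumerate}
In groups 1 and 2, the assignments are universally quantified. The sentences in group 4 are first order, since a pattern is described by finitely many equations and inequations.

Take a finite part of this theory. Let $F$ contain every formula to which it applies $\Sat$, including $\psi$ whenever (S4) for $\exists y \psi$ is present. In $M$, let $\Sat(\phi,\alpha)$ hold iff $s_F(\phi[\alpha]) = 1$. The chosen sentences of groups 1--3 hold by Lemma \ref{lm:finite}. Those of group 4 hold by Lemma \ref{lm:pattern}, because $s_F$ is likely.

By compactness, the theory has a model $(M',\Sat)$ with $M \prec M'$. For $\phi[\alpha] \in D(M,M')$, put $s'(\phi[\alpha]) = 1$ iff $\Sat(\phi,\alpha)$. This is well defined by group 1, satisfies (\ref{eq:atomic}) and (\ref{eq:exists}) by group 2, and extends $s$ by group 3.

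It remains to show that $s'$ is likely. Any finite part of $s'$ has the form $\sigma(\mathbf{a})$ for a scheme $\sigma$ of $M$ and a matrix $\mathbf{a}$ in $M'$. Indeed, we may take for $\vec{y}$ the union of the lists of variables involved, reassigning to a variable its existing value where necessary. Choose $\mathbf{b}$ in $M$ with the same pattern as $\mathbf{a}$. If $\sigma(\mathbf{a})$ were negligible, then $\sigma(\mathbf{b})$ would be negligible by Lemma \ref{lm:pattern} in $M'$, and a sentence of group 4 would be false. \qed
\end{pf}

\begin{thm}
\label{thm:model}
Every model of $\PA$ has an elementary extension that can be expanded to a model of $\CSt$.
\end{thm}

\begin{pf}
Let $M_0$ be the given model. The empty function is good on $D(\emptyset,M_0)$. Repeated use of Lemma \ref{lm:ext} gives a chain $M_0 \prec M_1 \prec \cdots$ and good functions $s_i$ on $D(M_i,M_{i+1})$ with $s_0 \subseteq s_1 \subseteq \cdots$.

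Let $M_\omega$ and $s$ be the unions. Every instance in $M_\omega$ belongs to some $D(M_i,M_{i+1})$, so $s$ is defined on all instances, and it is likely. Let $\Sat(\phi,\alpha)$ hold iff $s(\phi[\alpha]) = 1$.

Axiom (S0) holds by the definition of an instance, and (S1) holds by (\ref{eq:atomic}). Axioms (S2), (S3) and $\Taut$ hold by Lemma \ref{lm:likely}(2). For each direction of (S4), choose $i$ such that $M_i$ contains the formula, the assignment and the witness if one is given, and apply (\ref{eq:exists}) for $s_i$. \qed
\end{pf}

\begin{cor}[Conservativity of $\CSt$ over $\PA$]
\label{cor:cons}
Every $L$-sentence provable in $\CSt$ is provable in $\PA$.
\end{cor}

\paragraph{Remark}
The model we have built satisfies more than $\Taut$. It satisfies every instance whose probability of being false is infinitesimal. For example, it satisfies every disjunction of nonstandardly many distinct prime formulas.

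\section{Other Formulations}
\label{sec:other}

\subsection{The Substitution Lemma}

Let Sub be the axiom
\[ \Sat([\num{a}/y]\phi, \alpha) \leftrightarrow \Sat(\phi, \alpha[y:=a]) \enspace . \]

\begin{cor}
The theories $\CSt$ and $\CSm + \mathrm{Sub}$ are both conservative over $\PA$, but their union proves $\Con(\PA)$.
\end{cor}

\begin{pf}
The first theory is covered by Corollary \ref{cor:cons}. For the second, work in $\CTm$, and let $\Sat(\phi,\alpha)$ say that the sentence obtained by substituting $\num{\alpha(y)}$ for each free variable $y$ of $\phi$ is true. Then (S0)--(S4) and Sub hold, and the conservativity of $\CTm$ \cite{kkl,leigh} applies.

In the union, let $T(\phi)$ say that $\phi$ is a sentence satisfied by the zero assignment. Axioms (T0)--(T3) and $\Taut$ are immediate, and (T4) follows from (S4) and Sub. Now apply Corollary \ref{cor:con}. \qed
\end{pf}

\subsection{Regularity}
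\label{sec:regularity}

The \emph{regularity axiom} Reg says that substituting two coded sequences of closed terms with the same values into a formula yields sentences with the same truth value. It is often counted among the axioms of $\CTm$. In its presence, it makes no difference whether (T4) uses unary numerals, some other system of numerals, or all closed terms.

We did not use Reg, so Corollaries \ref{cor:main} and \ref{cor:con} remain true when it is added. We may then quote the following results on $\CTO$ \cite{kotlarski,lelyk}: it proves the global reflection principle, and its $L$-theorems are exactly those of $\bigcup_n \PA_n$. Here $\PA_0 = \PA$, and $\PA_{n+1}$ is $\PA_n$ together with the uniform reflection schema for $\PA_n$.

\begin{cor}
The theory $\CTm + \mathrm{Reg} + \Taut$ proves that all theorems of $\PA$ are true. Its $L$-theorems are exactly those of $\bigcup_n \PA_n$.
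\end{cor}

\subsection{Binary Numerals}

Even without Reg, the argument is not tied to unary notation. Suppose that (T4) uses binary numerals, so that the numeral for $2n$ is $SS0 \times \num{n}$ when $n \geq 1$. Let $d(x)$ be the term $SS0 \times x$. Then $[\num{2^a}/x] \, d^i(x) \equiv \num{2^{a+i}}$, which takes the place of (\ref{eq:shift}).

Define $p_n$ to be $\num{2^n} = \num{2^c}$, and in $C_k$ replace $S^i x = \num{c}$ by $d^i(x) = \num{2^c}$. The proof of Lemma \ref{lm:abs} now shows that the instance of $\Lambda(\phi_0, \ldots, \phi_c)$ at $2^a$ is equivalent to $\phi_a$. In the definition of $\Ex$, replace $x \leq \num{c}$ by the instance at $c$ of a fixed $L$-formula expressing that $x = 2^a$ for some $a \leq c$. Corollary \ref{cor:ex} then holds as before, and so does Corollary \ref{cor:main}.

\section{Conclusion}

We have shown that the truth of all propositional tautologies is equivalent, over $\CTm$, to bounded induction for the truth predicate. This answers Cie\'sli\'nski's question in the negative. It also shows that the additional hypothesis in Wcis\l{}o's theorem can be dropped, and that $\Taut$ is as strong as closure under propositional proofs from arbitrarily many true premises.

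We have further located the source of this strength. The corresponding theory of satisfaction is conservative, and ceases to be so when assignments are tied to the substitution of numerals. Substitution creates coincidences between prime formulas, and propositional logic can use these to recognise which numeral has been substituted.

Two variants lie between our theorems, and we have not decided them. In the first, (T4) ranges over all closed terms and Reg is not assumed; an existential sentence may then have a witness to which the Abstraction Lemma does not apply. In the second, numbers are named by unstructured constants and Reg is again not assumed. There we have no analogue of (\ref{eq:shift}), but Lemma \ref{lm:pattern} also fails. A conservativity proof for either variant would seem to need a measure that allows different names to behave alike.

\appendix

\section{Proof of the Independence Lemma}
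\label{app:indep}

We prove Lemma \ref{lm:indep}. All sums and expectations are computed in $M$, over an $M$-finite space of coin tosses that includes every prime instance relevant to $E$, $H$ and $G$. We write $1_C$ for the indicator function of the event described by a condition $C$.

The prime components of a formula have codes no greater than its own. So $1_H$ depends only on instances of prime formulas with codes less than $q$.

\paragraph{Case 1: $E$ is empty, or $q \in K$}
If an instance of $q$ is relevant to $E$, it has the form $q[\alpha[\vec{y} := \vec{a}]]$ with $\alpha$ and $\vec{y}$ in $K$, and so it is $K$-based. Hence the instances in $G$ are relevant to neither $E$ nor $H$, and
\[ \Pr(E \cup H \cup G) = 2^{-r} \Pr(E \cup H) \enspace . \]

\paragraph{Case 2: $E$ is not empty, and $q \notin K$}
Here $K$ is an elementary submodel of $M$. For each $p \in M$, let $f_p$ be the conditional expectation of $1_E$ given the values of the instances of all prime formulas with codes less than $p$. Put
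\[ \delta_p = \E[(f_{p+1} - f_p)^2] \enspace . \]
We use the standard fact that the increments $f_{p+1} - f_p$ are pairwise orthogonal. Only $M$-finitely many are non-zero, and their sum is $1_E - \Pr(E)$. Therefore
\begin{equation}
\label{eq:energy}
\sum_p \delta_p = \Pr(E) - \Pr(E)^2 \leq 1 \enspace .
\end{equation}

We claim that $\delta_q$ is infinitesimal. As in the proof of Lemma \ref{lm:ext}, write $E = \sigma(\mathbf{a})$ with $\sigma$ a scheme of $K$. Choose $\mathbf{b}$ in $K$ with the same pattern as $\mathbf{a}$. The bijection of Lemma \ref{lm:pattern} preserves underlying formulas, so $\sigma(\mathbf{a})$ and $\sigma(\mathbf{b})$ give the same function $p \mapsto \delta_p$. This function is therefore definable in $M$ from parameters in $K$.

Let $n > 0$ be standard. By (\ref{eq:energy}), the set $\{ p \mid \delta_p \geq 1/n \}$ has at most $n$ members. Each of them is then definable from parameters in $K$, and so belongs to $K$. As $q \notin K$, we have $\delta_q < 1/n$. This proves the claim.

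The product $1_H 1_G$ depends only on instances of prime formulas with codes at most $q$. Hence
\begin{eqnarray*}
\Pr(E \cup H \cup G) & = & \E[f_{q+1} 1_H 1_G] \\
& = & \E[f_q 1_H 1_G] + \E[(f_{q+1} - f_q) 1_H 1_G] \enspace .
\end{eqnarray*}
The function $f_q 1_H$ depends only on instances of prime formulas with codes less than $q$, and so it is independent of $1_G$. The first term is therefore
\[ 2^{-r} \, \E[f_q 1_H] = 2^{-r} \Pr(E \cup H) \enspace . \]
By the Cauchy--Schwarz inequality, the square of the second term is at most $\delta_q$. The second term is thus infinitesimal, as required. \qed

\end{document}
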